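\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\pf}{\par\noindent{\it Proof}: }
\newcommand{\fin}{\hfill$\square$\par\medskip}
\newcommand{\sa}{{\sf a}}
\newcommand{\sbb}{{\sf b}}

\begin{document}

\title{Non-Commutative Convolutions and $q$-Gaussian Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a central lemma we show that a convolution of non-commutative joint laws is given by universal polynomials as soon as it commutes with linear substitutions. We deduce that, for $0<|q|<1$, no such convolution adds the $q$-Gaussian laws of M. Bo\.zejko and R. Speicher. Neither associativity nor continuity is assumed. In one variable, no positive convolution given by homogeneous polynomials in the moments has the $q$-Poisson laws as a semigroup. In particular, the $q$-convolution of M. Anshelevich fails to preserve positivity for every $0<|q|<1$. In the other direction, for $0\le q<1$ we construct a convolution of compactly supported probability measures which has polynomial cumulants and the $q$-Gaussian law as its central limit.
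\end{abstract}

\section{Preliminaries}\label{pre}

A \emph{pointed Hilbert space} is a complex Hilbert space $H$ with a unit vector $\Omega$. Inner products are linear in the second argument. The space $\ell^2(\mathbb N_0)$ is pointed by $e_0$, and $E_{jk}$ is the matrix unit which maps $e_k$ to $e_j$.

Let $\varphi$ be a state on a unital $*$-algebra. We call $p$ \emph{null} if $\varphi(p^*p)=0$. By the Cauchy--Schwarz inequality the null elements form a left ideal on which $\varphi$ vanishes.

Denote by $\mathcal P_n$ the unital $*$-algebra of polynomials in $n$ non-commuting self-adjoint indeterminates $x_1,\dots,x_n$. A \emph{law} is a state on $\mathcal P_n$. It is \emph{bounded} if it has the form $\mu_X(p)=\langle\Omega,p(X)\Omega\rangle$ for a tuple $X$ of bounded self-adjoint operators. The law of the zero tuple is $\delta_0$. By the law of operators which are not self-adjoint we mean the law of their real and imaginary parts. A \emph{linear substitution} is a unital homomorphism $\mathcal P_k\to\mathcal P_n$ which sends each indeterminate to a real linear combination of indeterminates.

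Let $Q$ be the projection onto $\Omega^\perp$. The \emph{Boolean cumulants}
\[
\beta(Z_1,\dots,Z_r)=\langle\Omega,Z_1QZ_2Q\cdots QZ_r\Omega\rangle
\]
are polynomials in the moments of the $Z_i$.

For $n=1$, laws are the moment functionals of probability measures on $\mathbb R$, and bounded laws correspond to compact support. We write $m_n=\mu(x^n)$ and $G_\mu(z)=\sum_{n\ge0} m_nz^{-n-1}$. The law with \emph{Jacobi parameters} $(a_n,b_n)$ is given by
\begin{equation}\label{cf}
G_\mu(z)=\cfrac{1}{z-a_0-\cfrac{b_1}{z-a_1-\cfrac{b_2}{z-a_2-\cdots}}}\,.
\end{equation}
A normalized linear functional $\mu$ on $\mathcal P_1$ with $m_1=0$ determines a linear functional $\sigma$ through
\begin{equation}\label{sigma}
1/G_\mu(z)=z-\sum_{n\ge0}\sigma(x^n)z^{-n-1}.
\end{equation}
Here $\sigma(1)=m_2$. The functional $\mu$ is a law iff $\sigma$ is positive, and a bounded law iff $\sigma$ is a compactly supported positive measure; see \cite{SW97}. (If $\mu=\mu_X$, then $\sigma$ is the distribution of $QXQ$ in the vector $X\Omega$.)

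Let $-1<q<1$. Put $[n]_q=1+q+\dots+q^{n-1}$, $[0]_q=0$ and $[n]_q!=[1]_q\cdots[n]_q$. By \cite{BS91}, for each complex Hilbert space $K$ there are bounded operators $a(f)$, $f\in K$, on a pointed Hilbert space, antilinear in $f$, with
\begin{equation}\label{ccr}
a(f)a(g)^*-q\,a(g)^*a(f)=\langle f,g\rangle,\qquad a(f)\Omega=0 .
\end{equation}
The law of $(a(f_i)+a(f_i)^*)_{i\le n}$ depends only on the Gram matrix $C=(\langle f_i,f_j\rangle)$, which may be any positive semi-definite complex matrix. This is the \emph{$q$-Gaussian law} $\gamma_C$. For a unit vector $f$, the operator $a(f)^*$ has the law of the weighted shift $\sum_{j\ge1}[j]_q^{1/2}E_{j,j-1}$.

In one variable $\gamma_v$ has Jacobi parameters $(0,v[n]_q)$. The \emph{$q$-Poisson law} $\pi_\lambda$, $\lambda>0$, has Jacobi parameters $(\lambda+[n]_q,\lambda[n]_q)$; see \cite{SY00,Ans01}. Both laws are bounded.

\section{Introduction}

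The $q$-Gaussian laws connect the semicircular systems of free probability ($q=0$) with the Gaussian vectors of classical probability ($q=1$); see \cite{BS91,BKS97}. At both ends they are the central limits of a convolution, namely the free convolution of D. Voiculescu \cite{Voi86} and the classical one. Is there a convolution behind them for the other values of $q$?

Two obstructions have been known since the 1990s. H. van Leeuwen and H. Maassen \cite{LM96} showed that the law of a sum of \emph{functions} of two orthogonal $q$-Gaussian variables is not determined by the laws of the summands. The classification of universal products by R. Speicher \cite{Spe97}, A. Ben Ghorbal and M. Sch\"urmann \cite{BGS02} and N. Muraki \cite{Mur03} leaves no room for a $q$-independence. Both arguments use compatibility with non-linear functions of the variables. An additive convolution need not have this property.

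Accordingly, $q$-convolutions were proposed which are defined by cumulants. The first is due to A. Nica \cite{Nic95}, and F. Oravecz \cite{Ora05} proved that it does not preserve positivity. The second is due to M. Anshelevich \cite{Ans01}. It describes the L\'evy processes on $q$-Fock space and is positive on their marginal laws. To our knowledge it has remained open whether it is positive on all laws, and whether some other choice of cumulants would succeed. (The high temperature convolution of \cite{BCG22,MP22} is a different interpolation, whose central limits are not $q$-Gaussian; see \cite{Mer26} for recent work.)

In this paper we answer both questions. Call a convolution of joint laws \emph{natural} if $\delta_0$ is neutral and if it commutes with linear substitutions. Call a convolution in one variable \emph{polynomial} if $\delta_0$ is neutral and if it is given by homogeneous polynomials in the moments. In both cases the convolution of two bounded laws is required to be a law. We prove the following.
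\begin{itemize}
\item For $0<|q|<1$ no natural convolution satisfies $\gamma_C\star\gamma_{C'}=\gamma_{C+C'}$ for all $C,C'$ (Theorem \ref{gauss}).
\item For $0<|q|<1$ no polynomial convolution satisfies $\pi_\lambda\star\pi_\lambda=\pi_{2\lambda}$ for all $\lambda$ (Theorem \ref{poisson}). Hence Anshelevich's operation does not preserve positivity.
\item For $0\le q<1$ there is an associative, commutative polynomial convolution whose central limit is $\gamma_v$ (Theorem \ref{exist}).
\end{itemize}
The third statement shows that the first two cannot be deduced from the $q$-Gaussian law of a single variable.

The main tool comes from S. Manzel and M. Sch\"urmann \cite{MS17}, who extended a lemma of \cite{BGS02}. By splitting indeterminates into summands, they show that a multilinear quantity which depends only on the moments is a polynomial in the moments of a special form. These polynomials define a graded bialgebra, and its convolution logarithm yields cumulants. Their proof evaluates the quantity on functionals which are not positive, so it does not apply to an operation given only on laws. Our central lemma is a version for laws and linear substitutions. Its coefficients are read off from matrix units, as in Muraki's argument in \cite{Mur13}.

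The lemma is used as follows. The relations \eqref{ccr} provide null elements. Splitting the weighted shift into matrix units turns these into linear equations between the universal coefficients. For $0<|q|<1$ the equations are inconsistent.

The paper is organized in this way. Section \ref{nat} contains the definitions, and Section \ref{cen} the central lemma. In Section \ref{cum} we use cumulants to attach Gaussian and Poisson laws to a convolution. The two negative results are proved in Sections \ref{sg} and \ref{sp}. Section \ref{se} gives the construction in one variable.

\section{Natural convolutions}\label{nat}

A \emph{natural convolution} assigns, for every $n$, a law $\mu\star\nu$ on $\mathcal P_n$ to each pair of bounded laws $\mu,\nu$ on $\mathcal P_n$, such that
\begin{gather}
\mu\star\delta_0=\mu=\delta_0\star\mu,\label{N1}\\
(\mu\star\nu)\circ j=(\mu\circ j)\star(\nu\circ j)\quad\mbox{for all linear substitutions }j.\label{N2}
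\end{gather}
A \emph{polynomial operation} on normalized functionals on $\mathcal P_1$ is given by
\begin{equation}\label{pol}
m_n(\mu\star\nu)=m_n(\mu)+m_n(\nu)+\Psi_n(\mu,\nu),\qquad n\ge1 .
\end{equation}
Here $\Psi_n$ is a polynomial in the $m_j(\mu)$, $m_j(\nu)$, $j\ge1$, which is homogeneous of degree $n$ when $m_j$ has degree $j$, and each of its monomials contains a moment of $\mu$ and a moment of $\nu$. The operation is a \emph{polynomial convolution} if $\mu\star\nu$ is a law whenever $\mu,\nu$ are bounded laws.

\begin{example}
The tensor, free, Boolean and monotone products give natural convolutions. There are many others. Let $\mu^{\uplus t}$, $t>0$, be the law obtained by multiplying all Boolean cumulants of $\mu$ by $t$. If $\star$ is natural, then so is $(\mu^{\uplus t}\star\nu^{\uplus t})^{\uplus 1/t}$. This gives the deformations of M. Bo\.zejko and J. Wysocza\'nski \cite{BW01}.
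\end{example}

\begin{example}\label{ansh}
For a set partition $P$, join consecutive elements of each block by an arc, and let ${\rm rc}(P)$ be the number of crossing pairs of arcs. The $q$-cumulants $k_j$ of \cite{Ans01} are defined by
\[
m_n=\sum_{P}q^{{\rm rc}(P)}\prod_{B\in P}k_{|B|},
\]
where $P$ runs through the partitions of $\{1,\dots,n\}$. Anshelevich's operation adds the $k_j$. It is a polynomial operation. The law $\pi_\lambda$ has $k_j=\lambda$ for all $j$ (see \cite{Bia97,Ans01}), so that $\pi_\lambda\star\pi_\lambda=\pi_{2\lambda}$.
\end{example}

Let $(H_1,\Omega_1)$, $(H_2,\Omega_2)$ be pointed Hilbert spaces, and let $\mathcal T$ be the unital tensor algebra over the vector space $B(H_1)\oplus B(H_2)$, with the involution induced by the adjoint. We call an element of $B(H_c)$ a \emph{letter of colour $c$}. Products of letters are taken in $\mathcal T$ and are called \emph{words}. They must not be confused with products of operators.

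\begin{proposition}\label{state}
Let $\star$ be a natural convolution.

\noindent Then there is a unique state $\varphi$ on $\mathcal T$ under which $(X_i\oplus Y_i)_{i\le n}$ has the law $\mu_X\star\mu_Y$, for all self-adjoint tuples $X$ on $H_1$ and $Y$ on $H_2$. It has the following properties.

\noindent{\bf (a)} On a word of one colour $c$, $\varphi$ is the expectation in $\Omega_c$ of the corresponding product of operators.

\noindent{\bf (b)} The value of $\varphi$ on a word depends only on the order of the colours, the joint law of the letters of colour $1$ and the joint law of the letters of colour $2$. In particular, $\varphi$ is invariant under conjugation of the letters of colour $c$ by a unitary which fixes $\Omega_c$.

\noindent{\bf (c)} Suppose that a closed subspace containing $\Omega_c$ is invariant under the letters of colour $c$ of a word and under their adjoints, and that one of these letters vanishes on it. Then the word is null.
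\end{proposition}
\pf For self-adjoint $Z_i=X_i\oplus Y_i$ put
\[
\varphi(Z_1\cdots Z_n)=(\mu_X\star\mu_Y)(x_1\cdots x_n).
\]
If $Z_i=Z'+tZ''$ with $t$ real, apply \eqref{N2} to the tuple of length $n+1$ which contains both $Z'$ and $Z''$. This shows that the expression is real multilinear, so it extends to a linear functional on $\mathcal T$. Substitutions which repeat indeterminates show that each finite self-adjoint tuple has the stated law. Hence $\varphi$ is a state.

Part (a) follows from \eqref{N1}, and (b) from the definition. In (c) the vanishing letter can be replaced by $0$ without changing the joint law, so (b) applies.\fin

\section{The central lemma}\label{cen}

Fix a natural convolution. For $\varepsilon\in\{1,2\}^n$ let $\Pi(\varepsilon)$ be the set of partitions of $\{1,\dots,n\}$ into blocks on which $\varepsilon$ is constant, where each block carries an arbitrary linear order.

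\begin{lemma}\label{central}
There are unique constants $\alpha^{\varepsilon}_P$, $P\in\Pi(\varepsilon)$, such that
\begin{equation}\label{formula}
\varphi(Z_1\cdots Z_n)=\sum_{P\in\Pi(\varepsilon)}\alpha^\varepsilon_P\prod_{(i_1,\dots,i_r)\in P}\beta(Z_{i_1},\dots,Z_{i_r})
\end{equation}
for all pointed Hilbert spaces and all letters $Z_i$ of colour $\varepsilon_i$.
\end{lemma}

We first pass to finite dimension.

\begin{proposition}\label{finite}
Let $Z_1,\dots,Z_n$ be self-adjoint letters and fix a colour $c$. Let $F_k$ be the span of the vectors obtained by applying at most $k$ of the $Z_i$ of colour $c$ to $\Omega_c$. Let $P_n$ be the projection onto $F_n$.

\noindent Then $\varphi(Z_1\cdots Z_n)$ does not change if each $Z_i$ of colour $c$ is replaced by its compression $P_nZ_iP_n$.
\end{proposition}
\pf Let $Q_k$ be the projection onto $F_k\ominus F_{k-1}$, where $F_{-1}=0$. A letter $Z=Z_i$ of colour $c$ is self-adjoint and maps $F_k$ into $F_{k+1}$. Therefore, as operators,
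\[
Z=\sum_{k=0}^nQ_kZQ_k+\sum_{k=0}^{n-1}(Q_{k+1}ZQ_k+Q_kZQ_{k+1})+R ,
\]
where $R=Z-P_nZP_n$ vanishes on $F_{n-1}$. Call the $k$-th term of the second sum a bridge at level $k$. Split all letters of colour $c$ in this way and expand the word.

Consider a term which contains a remainder $R$. It has only $n-1$ other letters, so for some $k\le n-1$ it contains no bridge at level $k$. Then $F_k$ is invariant under all its letters of colour $c$, and $R$ vanishes on $F_k$. The term is null by Proposition \ref{state}(c). The terms without a remainder add up to the word of the compressions.\fin

\noindent{\it Proof} of Lemma \ref{central}: Both sides of \eqref{formula} are multilinear, so we may take self-adjoint letters. Boolean cumulants of length at most $n$ are not changed by the compression in Proposition \ref{finite}. After compressing both colours and adding zero summands, we may assume $H_1=H_2=\mathbb C\Omega\oplus\mathbb C^d$ with $d\ge n$.

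By Proposition \ref{state}(b), the left side of \eqref{formula} is a multilinear form invariant under $U(d)\times U(d)$. Each letter consists of a scalar, a vector, a covector and a $d\times d$ matrix. By the first fundamental theorem of invariant theory \cite{Wey39}, the form is a linear combination of complete contractions, each of which joins only indices of the same colour. Such a contraction is a product of open chains $\beta(Z_{i_1},\dots,Z_{i_r})$ and closed cycles ${\rm Tr}(QZ_{i_1}\cdots QZ_{i_r})$, in which each letter occurs once.

Given a contraction, assign a different basis vector of $\mathbb C^d$ to each contracted pair of indices, and take for the letters the resulting matrix units. On this tuple the given contraction is $1$ and all others are $0$. So its coefficient is the value of $\varphi$ on this tuple. By Proposition \ref{state}(b) this value does not depend on $d$.

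If the contraction has a closed cycle, the letters of the cycle involve only basis vectors which no other letter involves. The orthogonal complement of these vectors satisfies the hypothesis of Proposition \ref{state}(c), and the coefficient is $0$. The remaining contractions are indexed by $\Pi(\varepsilon)$.\fin

\begin{corollary}\label{polcor}
For a monomial $w$, the moment $(\mu\star\nu)(w)$ is $\mu(w)+\nu(w)$ plus a polynomial in the moments, homogeneous of degree $|w|$, each monomial of which involves both $\mu$ and $\nu$. In particular, a natural convolution restricts to a polynomial convolution in one variable.
\end{corollary}
\pf Write $X_i\oplus Y_i$ as a sum of two letters and expand. Use Proposition \ref{state}(a) for the two constant colourings and \eqref{formula} for the others.\fin

We shall need only a few of the coefficients. Call a sequence $(Z_1,\dots,Z_r)$ of operators a \emph{loop} if $\beta(Z_1,\dots,Z_r)=1$ and if the product of Boolean cumulants is $0$ for every other partition of $\{1,\dots,r\}$ into ordered blocks. The sequences
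\begin{gather*}
(E_{0,r-1},E_{r-1,r-2},\dots,E_{10}),\qquad (E_{01},E_{12},E_{21},E_{10}),\\
(E_{02},E_{20}),\qquad (a(f),a(f)^*)\ \mbox{ with }\|f\|=1
\end{gather*}
are loops. Reversing a loop and taking adjoints gives a loop.

Write a colouring as a string $w$ in the symbols $\sa$ (colour $1$) and $\sbb$ (colour $2$). Let $\alpha(w)$ be the coefficient of the partition into the two colour classes, each in its natural order. The next statement follows at once from \eqref{formula} and $\varphi(p^*)=\overline{\varphi(p)}$.

\begin{corollary}\label{loop}
{\bf (a)} If the letters of one colour in a word form a loop, they can be replaced by any other loop of the same length without changing the value of $\varphi$.

\noindent{\bf (b)} If the letters of each colour form a loop, the value is $\alpha(w)$, where $w$ is the colouring. Reversing $w$ replaces $\alpha(w)$ by its complex conjugate.
\end{corollary}

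\section{Cumulants}\label{cum}

The polynomials of Corollary \ref{polcor} or of \eqref{pol} define an operation on all normalized linear functionals. We call $\star$ associative or commutative if this operation is. It suffices to check these identities on bounded laws. Indeed, in each bounded degree the bounded laws form a convex set which lies in no proper affine subspace of the normalized hermitian functionals.

\begin{proposition}\label{kappa}
Let $\star$ be an associative and commutative natural or polynomial convolution.

\noindent Then there are polynomials $\kappa_w(\mu)$ in the moments, homogeneous of degree $|w|$ and equal to $\mu(w)$ plus non-linear terms, such that
\[
\kappa_w(\mu\star\nu)=\kappa_w(\mu)+\kappa_w(\nu).
\]
\end{proposition}
\pf We follow \cite[Sections 7 and 8]{MS17}. Take the commutative polynomial algebra with one indeterminate $m_w$ of degree $|w|$ for each non-empty monomial $w$. A normalized functional $\mu$ is the same as a character $\chi_\mu$ of this algebra. The polynomials defining $\star$ give a comultiplication, and we obtain a graded bialgebra with one-dimensional $0$-component and counit $\chi_{\delta_0}$. Put
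\[
\kappa_w(\mu)=\sum_{l\ge1}\frac{(-1)^{l+1}}{l}\,(\chi_\mu-\chi_{\delta_0})^{*l}(m_w).
\]
The sum is finite by the grading, and each monomial of the $l$-th term has at least $l$ factors. The logarithm is additive because the convolution $*$ is commutative.\fin

The map $\mu\mapsto(\kappa_w(\mu))_w$ is triangular, so it has a polynomial inverse. Let $g_C$ be the functional whose cumulants of degree two are the entries of $C$ and whose other cumulants vanish. Let $\mu$ be centred with covariance $C$, and let $\mu_N$ be its dilation by $N^{-1/2}$. Then
\[
\kappa_w(\mu_N^{\star N})=N^{1-|w|/2}\kappa_w(\mu),
\]
so that $\mu_N^{\star N}\to g_C$ in moments. In the same way
\[
\bigl((1-\lambda/N)\delta_0+(\lambda/N)\delta_1\bigr)^{\star N}
\]
converges to the functional $u_\lambda$ all of whose cumulants equal $\lambda$. We call $g_C$ and $u_\lambda$ the \emph{central limits} and the \emph{Poisson limits} of $\star$. They satisfy
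\begin{equation}\label{semi}
g_C\star g_{C'}=g_{C+C'},\qquad u_\lambda\star u_{\lambda'}=u_{\lambda+\lambda'}.
\end{equation}

\section{The $q$-Gaussian laws}\label{sg}

\begin{theorem}\label{gauss}
Let $0<|q|<1$.

\noindent Then there is no natural convolution with $\gamma_C\star\gamma_{C'}=\gamma_{C+C'}$ for all $C,C'$.
\end{theorem}

Suppose that there is one. Take $H_1=H_2=\ell^2(\mathbb N_0)$. Let $A_j$ and $B_j$ be the matrix unit $E_{j,j-1}$ as a letter of colour $1$ and of colour $2$. Similarly, let $\widehat A_j$ and $\widehat B_j$ be $E_{0j}$ in the two colours. Define letters
\[
a^*=\sum_{j\ge1}[j]_q^{1/2}A_j,\qquad b^*=\sum_{j\ge1}[j]_q^{1/2}B_j .
\]
Let $f,g$ be orthonormal. Apply the hypothesis to the Gram matrices of $(f,if,0,0)$ and $(0,0,g,ig)$. It says that $(a,b)$ has under $\varphi$ the law of $(a(f),a(g))$. This is all that we use. The statement is symmetric in the two colours, and so the next two propositions also hold with the colours exchanged.

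\begin{proposition}\label{transfer}
Let $p\in\mathcal T$ be a linear combination of words, each of which contains $b^*$ exactly $k$ times and no other letter of colour $2$. In each word replace the $j$-th occurrence of $b^*$ from the right by $B_j$, and call the result $p^\flat$.

\noindent Then $p^\flat$ is null if $p$ is null.
\end{proposition}
\pf Write $b^*=\sum_{j\le k}[j]_q^{1/2}B_j+R$ and expand $p$. Conjugation by diagonal unitaries which fix $e_0$ multiplies $B_1,\dots,B_k,R$ by arbitrary independent phases. By Proposition \ref{state}(b), the components of $p$ of different multi-degree in these letters are orthogonal with respect to $\varphi$. Hence each component is null.

The component of degree one in each of $B_1,\dots,B_k$ is $([k]_q!)^{1/2}$ times the sum of $p^\flat$ and of terms in which the $B_j$ occur in another order. Take a word of the latter kind and read it from the right, up to and including the first misplaced letter. The letters of colour $2$ in this segment are $B_1,\dots,B_j,B_m$ with $j\ge0$ and $m>j+1$. The span of $e_0,\dots,e_j$ is invariant under these letters and their adjoints, and $B_m$ vanishes on it. So the segment is null by Proposition \ref{state}(c), and therefore the whole word is null. Since $[k]_q!\ne0$, the claim follows.\fin

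\begin{proposition}\label{value}
Let $k\ge1$ and $h+i+j=3$ with $h,i,j\ge0$. Consider a word which consists, from left to right, of $1+h$ letters of colour $2$, then $a^k$, then $i$ letters of colour $2$, then $a^{*k}$, and then $j$ letters of colour $2$. Assume that its four letters of colour $2$ form a loop.

\noindent Then $\varphi$ has the value $q^{ki}[k]_q!$ on this word.
\end{proposition}
\pf By \eqref{ccr} we have $a(f)a(g)^*=q\,a(g)^*a(f)$, and $a(f)^ka(f)^{*k}$ acts as $[k]_q!$ on vectors annihilated by $a(f)$. Therefore
\[
p=b^{*h}a^kb^{*i}a^{*k}b^{*j}-q^{ki}[k]_q!\;b^{*3}
\]
is null. By Proposition \ref{transfer}, $p^\flat$ is null, so $\varphi(\widehat B_3\,p^\flat)=0$. Since $\varphi(\widehat B_3B_3B_2B_1)=1$, this is the claim for the loop $(\widehat B_3,B_3,B_2,B_1)$. Corollary \ref{loop}(a) gives it for all loops.\fin

\begin{proposition}\label{relation}
For $k=1$ and $k=3$ we have
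\begin{equation}\label{rel}
\alpha(\sbb\,\sa^{4-k}\,\sbb\,\sa^k\,\sbb)=q^k\,\alpha(\sbb\,\sa^4\,\sbb).
\end{equation}
\end{proposition}
\pf Put $p=B_2a^{*k}B_1-q^ka^{*k}B_2B_1$. The four words in $p^*p$ are of the form treated in Proposition \ref{value}, with the loop $(B_1^*,B_2^*,B_2,B_1)$ and with $i=2,1,1,0$. Hence
\[
\varphi(p^*p)=[k]_q!\,\bigl(q^{2k}-q^kq^k-q^kq^k+q^{2k}\bigr)=0 .
\]
Proposition \ref{transfer}, applied to colour $1$, shows that
\[
B_2A_k\cdots A_1B_1-q^kA_k\cdots A_1B_2B_1
\]
is null. Let $B'$ be $E_{20}$ in colour $2$. The element $B_2B_1-B'$ is null by Proposition \ref{state}(a). So
\[
B_2A_k\cdots A_1B_1-q^kA_k\cdots A_1B'
\]
is null, too. Multiply it from the left by $\widehat B_2\widehat A_3$ if $k=3$, and by $\widehat B_2\widehat A_3A_3A_2$ if $k=1$. In both resulting words the letters of each colour form a loop. Applying $\varphi$ and Corollary \ref{loop}(b) gives \eqref{rel}.\fin

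\noindent{\it Proof} of Theorem \ref{gauss}: Put $\xi=A_2A_1B_1$. By Corollary \ref{loop}(b),
\[
\alpha(\sbb\,\sa^4\,\sbb)=\varphi(\xi^*\xi),
\]
which is real. The two strings on the left side of \eqref{rel} are the reverses of each other. It follows that $q\,\varphi(\xi^*\xi)=q^3\varphi(\xi^*\xi)$. Since $q\ne q^3$, the word $\xi$ is null. Consequently
\[
\alpha(\sa\sa\sbb\sa\sa\sbb)=\varphi(A_1^*A_2^*B_1^*\,\xi)=0 .
\]
On the other hand, $(b,b^*)$ is a loop. Proposition \ref{value} with the colours exchanged and with $k=h=1$, $i=2$, $j=0$ gives
\[
\alpha(\sa\sa\sbb\sa\sa\sbb)=\varphi(A_1^*A_2^*\,b\,A_2A_1\,b^*)=q^2\ne0 .
\]
This is a contradiction.\fin

\begin{remark}
The proof uses the joint law of creation and annihilation operators, and hence covariances which are not real. A central limit theorem for all centred laws includes these.
\end{remark}

\section{The $q$-Poisson laws}\label{sp}

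\begin{theorem}\label{poisson}
Let $0<|q|<1$, and let $\star$ be a polynomial operation with $\pi_\lambda\star\pi_\lambda=\pi_{2\lambda}$ for all $\lambda>0$.

\noindent Then there are compactly supported probability measures $\mu,\nu$ and a polynomial $f\ge0$ for which $(\mu\star\nu)(f)\ge0$ fails.
\end{theorem}

Put $s=1+q$. The moments of $\pi_\lambda$ are polynomials in $\lambda$, so that $\pi_\lambda=\sum_k\lambda^k\rho_k$ with linear functionals $\rho_k$ on $\mathcal P_1$.

\begin{proposition}\label{exp}
{\bf (a)} The functional $\rho_k$ is a finite linear combination of values and derivatives at the points $[0]_q,\dots,[k]_q$. Moreover, $\rho_0=\delta_0$ and $\rho_1=\delta_1-\delta_0$.

\noindent{\bf (b)} If $f$ vanishes to sufficiently high order at $0$ and $1$, then $\rho_2(f)=c\,f(s)$ with $c=1/(sq^2)$.
\end{proposition}
\pf All Jacobi parameters $b_n$ are divisible by $\lambda$. Modulo $\lambda^{k+1}$ we may therefore stop the continued fraction \eqref{cf} at $a_k$. Expanding in $\lambda$, the coefficient of $\lambda^k$ is a rational function of $z$ with poles among $[0]_q,\dots,[k]_q$, and $\rho_k(f)$ is the sum of the residues of its product with $f$. The first three coefficients are
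\[
\frac1z,\qquad\frac1{z(z-1)},\qquad
\frac{s}{z^2(z-1)^2(z-s)}+\frac{1+z}{z^2(z-1)^2}.
\]
The last one has a simple pole at $s$ with residue $c$.\fin

\noindent{\it Proof} of Theorem \ref{poisson}: For a large integer $N$ put
\[
f(x)=\prod_{j=0}^4(x-[j]_q)^{2N},\qquad g(x)=x^{2N}(x-1)^{2N}.
\]
By Proposition \ref{exp}(a) we have $\pi_{2\lambda}(f)=O(\lambda^5)$ as $\lambda\to0$, and $m_n(\pi_\lambda)=\lambda+O(\lambda^2)$ for $n\ge1$.

For $\lambda\le1$ the measures $\pi_\lambda$ are supported in one compact interval. Choose $K$ with $|g-\pi_\lambda(g)|\le K$ on this interval for all $\lambda\le1$, and define the signed measure
\[
h=K^{-1}\bigl(g-\pi_\lambda(g)\bigr)\,\pi_\lambda .
\]
Both $\pi_\lambda+h$ and $\pi_\lambda-h$ are compactly supported probability measures. By Proposition \ref{exp},
\begin{equation}\label{hmom}
h(x^n)=c'\lambda^2s^n+O(\lambda^3),\qquad n\ge1,
\end{equation}
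where $c'=c\,g(s)/K\ne0$.

By \eqref{pol} we can write
\[
(\mu\star\nu)(f)=\mu(f)+\nu(f)-f(0)+\Psi_f(\mu,\nu),
\]
where each monomial of $\Psi_f$ contains a moment of $\mu$ and a moment of $\nu$. Let $M_f$ be the bilinear part of $\Psi_f$, regarded as a form on sequences indexed by $n\ge1$. For signs $\epsilon,\epsilon'$ put
\[
\Phi_{\epsilon\epsilon'}=\bigl((\pi_\lambda+\epsilon h)\star(\pi_\lambda+\epsilon'h)\bigr)(f).
\]
Assume that these four numbers are non-negative for all small $\lambda$. Expand them in the moments of $\pi_\lambda$, which are $O(\lambda)$, and the moments of $h$, which are $O(\lambda^2)$.

In the sum of the four numbers only terms which are even in both signs survive. Such a term, if it involves $h$ at all, has two factors $h$ from one argument and at least one factor from the other. So it is $O(\lambda^5)$, and
\[
\sum_{\epsilon,\epsilon'}\Phi_{\epsilon\epsilon'}=4\pi_{2\lambda}(f)+O(\lambda^5)=O(\lambda^5).
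\]
By non-negativity each $\Phi_{\epsilon\epsilon'}$ is $O(\lambda^5)$.

In the sum weighted by $\epsilon\epsilon'$ only terms with a factor $h$ from each argument survive. Those with a third factor are $O(\lambda^5)$. Hence
\[
\sum_{\epsilon,\epsilon'}\epsilon\epsilon'\,\Phi_{\epsilon\epsilon'}=4M_f(h,h)+O(\lambda^5),
\]
and so $M_f(h,h)=O(\lambda^5)$. With \eqref{hmom} we obtain
\begin{equation}\label{zero}
M_f\bigl((s^n)_n,(s^n)_n\bigr)=0 .
\end{equation}

We compute this number in a second way. Let $\tilde f(x)=f(sx)$, and let $\mathbf 1$ be the constant sequence. By homogeneity the left side of \eqref{zero} equals $M_{\tilde f}(\mathbf 1,\mathbf 1)$. The coefficient of $\lambda^2$ in $(\pi_\lambda\star\pi_\lambda)(\tilde f)=\pi_{2\lambda}(\tilde f)$ gives
\[
2\rho_2(\tilde f)+M_{\tilde f}(\mathbf 1,\mathbf 1)=4\rho_2(\tilde f).
\]
As $s=[2]_q$, the polynomial $\tilde f$ vanishes to order $2N$ at $0$ and $1$. By Proposition \ref{exp}(b), the left side of \eqref{zero} is therefore $2c\,f(s^2)$. But for $j=0,\dots,4$ the differences $s^2-[j]_q$ are
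\[
(1+q)^2,\qquad q(2+q),\qquad q(1+q),\qquad q,\qquad q(1-q^2).
\]
None of them vanishes. So $f(s^2)\ne0$, which contradicts \eqref{zero}.\fin

Together with Example \ref{ansh} this gives

\begin{corollary}
Anshelevich's $q$-convolution does not preserve positivity for any $q$ with $0<|q|<1$.
\end{corollary}

\begin{remark}
The polynomial form cannot simply be omitted from Theorem \ref{poisson}. Multiplying $a_n-a_0$ and $b_n$ by $[n]_q/n$, $n\ge1$, is a bijection of the set of laws in one variable. It sends the classical Poisson laws to the $q$-Poisson laws. Transporting classical convolution along it gives an operation on laws with $\pi_\lambda\star\pi_\lambda=\pi_{2\lambda}$. Operations on Jacobi parameters of a similar kind go back to L. Accardi and M. Bo\.zejko \cite{AB98}. For natural convolutions the polynomial form is automatic, by Corollary \ref{polcor}.
\end{remark}

\section{A convolution in one variable}\label{se}

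Let $0\le q<1$. Put $b_0=0$ and $b_n=[n+1]_q$ for $n\ge1$. Define polynomials by $p_0=1$ and
\[
x\,p_n(x;v)=p_{n+1}(x;v)+v\,b_n\,p_{n-1}(x;v).
\]
They are homogeneous of degree $n$ when $v$ has degree $2$. We abbreviate $p_n=p_n(\cdot\,;1)$. For $0\le r\le1$ let $T_r$ be the linear map on $\mathbb R[x]$ with $T_rp_n=r^np_n$, where $0^0=1$.

\begin{proposition}\label{markov}
The maps $T_r$ send polynomials which are non-negative on $\mathbb R$ to polynomials which are non-negative on $\mathbb R$.
\end{proposition}
\pf Define linear maps by $Np_n=np_n$ and $Sp_n=b_np_{n-1}$, and let $X$ be multiplication by $x$. The recursion gives
\[
NX-XN=X-2S,\qquad SX-XS=D,
\]
where $Dp_n=(b_{n+1}-b_n)p_n$. Since $b_1=1+q$ and $b_{n+1}-b_n=q^{n+1}$ for $n\ge1$, we have
\begin{equation}\label{D}
D=T_0+qT_q .
\end{equation}
From $N1=S1=0$ we get $Sx^k=\sum_{j<k}x^{k-1-j}Dx^j$ and then
\[
Nx^n=nx^n-2\sum_{j=0}^{n-2}(n-1-j)\,x^{n-2-j}Dx^j .
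\]
For $t\in\mathbb R$ consider the polynomial
\[
(\Delta_tf)(y)=\frac{f(y)-f(t)-f'(t)(y-t)}{(y-t)^2}.
\]
For $f=x^n$ it equals $\sum_{j=0}^{n-2}(n-1-j)t^{n-2-j}y^j$. Hence, for all $f$,
\begin{equation}\label{gen}
(Nf)(t)=t\,f'(t)-2\,(D\Delta_tf)(t).
\end{equation}

We prove the claim for degree at most $2d$, and for all $r$ at once, by induction on $d$. The case $d=0$ is clear. By continuity it is enough to treat $r=e^{-u}$, $u\ge0$, and $f>0$ of degree exactly $2d$. For $\eta>0$ put
\[
F_u=e^{-uN}f+\eta u,\qquad\mbox{so that}\qquad \partial_uF_u=-NF_u+\eta .
\]
The leading coefficient of $F_u$ is $e^{-2du}$ times that of $f$. So if $F_u$ does not stay strictly positive, there is a first time $u>0$ at which it has a real zero $t$. At that time $F_u\ge0$, $F_u'(t)=0$ and $\partial_uF_u(t)\le0$.

The polynomial $\Delta_tF_u=F_u(y)/(y-t)^2$ is non-negative of degree $2d-2$. By \eqref{D} and the induction hypothesis, $D\Delta_tF_u\ge0$. Now \eqref{gen} gives $\partial_uF_u(t)\ge\eta$, a contradiction. Thus $F_u>0$ for all $u$, and we let $\eta\to0$.\fin

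Formula \eqref{gen} is analogous to Anshelevich's formula \cite{Ans13} for the generator of the Markov process of $q$-Brownian motion.

Let $\mu$ be a normalized functional on $\mathcal P_1$ with variance $v$. Let $\sigma$ be associated by \eqref{sigma} with its centred translate. We put
\begin{equation}\label{newcum}
\kappa_1(\mu)=m_1(\mu),\qquad\kappa_{n+2}(\mu)=\sigma\bigl(p_n(\cdot\,;v)\bigr),\quad n\ge0 .
\end{equation}
Then $\kappa_2=v$, and $\kappa_n$ is $m_n$ plus a homogeneous polynomial in lower moments. Adding the $\kappa_n$ therefore defines an associative and commutative polynomial operation $\star_q$. The $\kappa_n$ with $n\ge2$ are translation invariant, so $\delta_t\star_q\mu$ is the translate of $\mu$ by $t$.

\begin{theorem}\label{exist}
Let $0\le q<1$.

\noindent Then $\star_q$ maps pairs of compactly supported probability measures to compactly supported probability measures. Its central limits are the $q$-Gaussian laws $\gamma_v$.
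\end{theorem}
\pf Let $\mu_1,\mu_2$ be bounded laws with data $(v_1,\sigma_1)$ and $(v_2,\sigma_2)$. We may assume $v_1,v_2>0$, since otherwise we have a translation. Put $v=v_1+v_2$, and define linear maps by $U_ip_n(\cdot\,;v)=p_n(\cdot\,;v_i)$. By \eqref{newcum}, the functional belonging to $\mu_1\star_q\mu_2$ is
\[
\sigma=\sigma_1\circ U_1+\sigma_2\circ U_2 .
\]
With $r_i=(v_i/v)^{1/2}$, homogeneity gives
\[
(U_if)(x)=\bigl(T_{r_i}f(\sqrt v\;\cdot\,)\bigr)(x/\sqrt{v_i}).
\]
By Proposition \ref{markov}, $\sigma$ is positive.

The $b_n$ are bounded. Hence, for some $L$, the recursion shows that $x^n=\sum_kc_{nk}\,p_k(x;v)$ with $\sum_k|c_{nk}|\le L^n$, and that $|p_k(x;v_i)|\le L^k$ on the support of $\sigma_i$. So the moments of $\sigma$ grow at most exponentially, and $\sigma$ has compact support. By Section \ref{pre}, $\mu_1\star_q\mu_2$ is a bounded law.

The argument of Section \ref{cum} applies to the cumulants \eqref{newcum}. The central limit of variance $v>0$ is centred, and its $\sigma$ satisfies $\sigma(1)=v$ and $\sigma(p_n(\cdot\,;v))=0$ for $n\ge1$. Thus $\sigma/v$ has Jacobi parameters $(0,v[n+1]_q)$. By \eqref{cf} and \eqref{sigma} the limit has Jacobi parameters $(0,v[n]_q)$, and so it is $\gamma_v$.\fin

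\begin{remark}
On centred laws, $\star_0$ is the conditionally free convolution of \cite{BLS96} in which the second state is the semicircle law of the same variance. It is not the free convolution. We do not decide whether a continuous family of polynomial convolutions with $q$-Gaussian central limits can join the free to the classical convolution. By Theorem \ref{poisson}, such a family cannot have the $q$-Poisson laws as its Poisson limits.
\end{remark}

In view of \eqref{semi}, our results take the following form for limit theorems.

\begin{theorem}
Let $-1<q<1$, and consider associative and commutative convolutions.

\noindent{\bf (a)} The laws $\gamma_C$ are the central limits of a natural convolution iff $q=0$.

\noindent{\bf (b)} The laws $\pi_\lambda$ are the Poisson limits of a polynomial convolution iff $q=0$.

\noindent{\bf (c)} If $q\ge0$, the laws $\gamma_v$ in one variable are the central limits of a polynomial convolution.
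\end{theorem}
\pf For $q=0$ the free convolution has the properties in (a) and (b). The rest follows from \eqref{semi} and Theorems \ref{gauss}, \ref{poisson} and \ref{exist}.\fin

\end{document}
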